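\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{note}{Note}
\newtheorem{Restriction}{Restriction}
\newtheorem{Def-Not}{Definition--Notation}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\GL{\operatorname{GL}}
\def\gl{\operatorname{gl}}
\def\Hom{\operatorname{Hom}}
\def\Res{\operatorname{Res}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\red{/\!\!/}

\begin{document}

\title[A polynomial Darboux atlas]{A polynomial Darboux atlas\\ on the spaces of
initial conditions\\ of isomonodromy equations, $m\times m$-case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider meromorphic connections of any rank on the Riemann sphere, with any
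number of poles of any orders, one of the poles being generic. We prove that
their moduli space is covered by Zariski open subsets, each isomorphic to the
whole standard symplectic space $\mathbb{C}^{2d}$. For generic exponents the
cover is finite. In every chart the Schlesinger equations and the
Jimbo--Miwa--Ueno equations are Hamiltonian systems with polynomial
Hamiltonians. This extends to all ranks the symplectic atlases found by Takano
and his collaborators for the Painlev\'e equations.

The charts come from an iterated Gauss decomposition whose pivots are chosen by
the point to be covered. For Fuchs equations with no generic pole and coprime
multiplicities, we obtain rational Darboux coordinates regular at any given
point with stable flags.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Consider a linear system\footnote{We work over $\CC$. Open sets are Zariski open.}
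$$
\frac{d\Psi}{dx}=A(x)\Psi,\qquad A(x)=\sum_{n=0}^{N}A^{(n)}(x),\qquad
\sum_{n=0}^N\Res A^{(n)}=0,
$$
where $A^{(n)}$ is an $m\times m$ polar part at a point $t_n\in\CC$. If all poles
are simple, this is a Fuchs equation. Fixing the local data and dividing by
$\GL(m)$, we get a symplectic space $M$. On it live the isomonodromy equations
of Schlesinger and of Jimbo, Miwa and Ueno \cite{JMU}.

Canonical coordinates on $M$ have been sought for a long time. Babich
\cite{Babich} used the Gauss decomposition to identify $M$ birationally with a
product of coadjoint orbits, for residues with one-dimensional eigenspaces.
Dubrovin and Mazzocco \cite{DM} used apparent singularities. Polynomial
Hamiltonians have been found family by family, see \cite{KNS,TSuzuki}.

Such coordinates describe a dense open part of $M$. A solution of the
isomonodromy equations may leave that part, and at a movable pole it leaves $M$
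itself. The full phase space is the \emph{space of initial conditions} $\cM$,
which includes connections on non-trivial bundles. For the Painlev\'e equations
it is Okamoto's surface \cite{Okamoto}. For $P_{\rm II}$--$P_{\rm VI}$, Takano and
his collaborators \cite{ST,MMT} showed that this surface is glued from finitely
many copies of $\CC^2$ by birational canonical maps, with a polynomial
Hamiltonian in every copy. There are similar descriptions for Garnier systems
\cite{Kimura,MSuzuki} and systems of charts for some other equations \cite{SY}.
In the $2\times2$ case $M$ was covered by products of quadrics in \cite{Babich2}.
In arbitrary rank $\cM$ was constructed as a moduli space in
\cite{IIS,Inaba,IS1,IS2}. To our knowledge, no atlas of Takano's kind was known
in that generality.

In this article we construct one. By a \emph{chart} we mean an open subset
together with a symplectic isomorphism onto the \emph{whole} of $\CC^{2d}$, with
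the form $\sum\delta p_i\wedge\delta q_i$. We assume that one pole is generic.
The other poles may be resonant, non-diagonalizable, or have multiple
eigenvalues. Then \emph{every point of $\cM$ lies in a chart}
(Theorem~\ref{main}), and \emph{the isomonodromy equations are polynomial
Hamiltonian systems in all the charts} (Theorem~\ref{ham}). This applies to all
Jimbo--Miwa--Ueno equations, and to all Schlesinger equations with one
non-resonant residue of simple spectrum. The Garnier, Fuji--Suzuki and Sasano
systems are examples.

We start from the idea of \cite{Babich}, to spend the gauge freedom on a Gauss
decomposition. The new point is that the generic pole survives the
decomposition. After one step we have a reduction problem of the same kind for a
smaller group, and the eigenvectors at the generic pole can be \emph{reordered
again}. So a non-zero pivot is available at every step and at every point. Each
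single step is an elementary case of the local structure theorem
\cite{BLV,Knop}. One generic puncture is also the hypothesis of Mellit's cell
decomposition of character varieties \cite{Mellit}.

We do not obtain an atlas when no pole is generic, for instance for the matrix
Painlev\'e~VI system. In that case we prove a weaker, local statement by another
method (Theorem~\ref{local}).

\section{Spaces $\cO_n$, $M$ and $\cM$}
Put $\CC_k=\CC[z]/(z^k)$ and $G_k=\GL(m,\CC_k)$. A polar part of order $k$ is an
element of $z^{-k}\gl(m)[z]/\gl(m)[z]$. It pairs with the Lie algebra of $G_k$ by
$\langle A,\xi\rangle=\Res\tr(A\xi)$. We write $\delta$ for the exterior
differential on parameter spaces. Moment maps are normalized by
$\iota_\xi\omega=-\delta\langle\mu,\xi\rangle$.

\begin{Def-Not}
Fix $m=m_1+\dots+m_s$ and scalar polar parts $\Lambda_1,\dots,\Lambda_s$ of order
$k$. The \emph{flag factor} $\cO$ consists of the pairs $(F,A)$, where
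$0=F_0\subset\dots\subset F_s=\CC_k^m$ is a flag of free direct summands with
$F_j/F_{j-1}$ of rank $m_j$, and $A$ is a polar part with
$z^k(A-\Lambda_j)F_j\subset F_{j-1}$ for all $j$.
\end{Def-Not}

Locally $F=gF^0$, where $g\in G_k$ and $F^0$ is a fixed coordinate flag. Put
\begin{equation}\label{theta}
\theta=\langle A,\delta g\,g^{-1}\rangle,\qquad \omega=\delta\theta .
\end{equation}
If $g$ is multiplied on the right by an element of the stabilizer of $F^0$ with
diagonal blocks $h_j$, then $\theta$ changes by the closed form
$\sum_j\Res\Lambda_j\,\delta\log\det h_j$. So $\omega$ is well defined. It makes
$\cO$ a twisted cotangent bundle of the variety of flags. The group $\GL(m)$
acts with moment map $\Res A$.

\begin{note}
If the leading coefficients of the $\Lambda_j$ are distinct, $\cO$ is a
coadjoint orbit of $G_k$. For $k=1$ every conjugacy class, diagonalizable or
not, is a dense open subset of a suitable $\cO$.
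\end{note}

At each pole $t_n$, $n\ge1$, we take $z=x-t_n$ and fix an arbitrary flag factor
$\cO_n$ of order $k_n$. At $t_0$ we fix a diagonal polar part $\Lambda$ of order
$k_0$.

\begin{Restriction}\label{restr}
If $k_0\ge2$, the leading coefficient of $\Lambda$ has distinct eigenvalues. If
$k_0=1$, the eigenvalues of $\Res\Lambda$ are distinct modulo $\ZZ$.
\end{Restriction}

Let $\cO_0$ be the $G_{k_0}$-orbit of $\Lambda$, with the form (\ref{theta}),
where $A=g\Lambda g^{-1}$. The residues of the diagonal entries at all poles are
the \emph{exponents}. We assume that their sum, with multiplicities, is zero.

In all our group actions the scalars $\CC^*$ act trivially. In forming a quotient
we keep \emph{only the points whose stabilizer is $\CC^*$}. With this convention
a Hamiltonian reduction $Z\red_\chi H$ is a smooth symplectic algebraic space.

\begin{Def-Not}
Put $M=M(\Lambda)=(\cO_0\times\dots\times\cO_N)\red_0\GL(m)$. Let $\cM$ be the set
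of isomorphism classes of the following objects: a bundle $E$ of rank $m$ on
$\PP^1$, a connection with poles at the $t_n$ only, and flags in
$E|_{k_nt_n}$ for $n\ge1$. We require that in a local trivialization, where the
connection is $d-A\,dx$, the data at $t_n$ belong to $\cO_n$ for all $n\ge0$, and
that all automorphisms of the object are scalar.
\end{Def-Not}

The bundle $E$ has degree zero, and $M\subset\cM$ is the locus where it is
trivial. Put $2d=\sum\dim\cO_n-2m^2+2$. The algebraic and symplectic structures
of $\cM$ are described in Section~\ref{glue}.

\section{Triples $(L,Z,\lambda)$ and their reductions}
We need a class of reduction problems that is closed under Gauss decomposition.

\begin{Def-Not}
A \emph{triple} $(L,Z,\lambda)$ consists of the following.
\begin{enumerate}
\item A group $L=\prod_a\GL(V_a)$, where $\CC^\nu=\bigoplus_aV_a$ and each $V_a$
is spanned by some of the basis vectors $e_1,\dots,e_\nu$. Its diagonal torus is
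denoted by $T$.
\item A product $Z$ of $r\ge0$ flag factors and a space $T^*X$, where $X$ is a
direct sum of $L$-modules $\Hom(V_a,V_b)$. Repetitions and $a=b$ are allowed. If
$r>0$, then $\nu=m$. The moment map is denoted by $\mu:Z\to\mathfrak l$, where
$\mathfrak l^*=\mathfrak l$ by the trace form.
\item A diagonal matrix $\lambda$ with distinct eigenvalues on each $V_a$.
\end{enumerate}
We put $M(L,Z,\lambda)=\mu^{-1}(\lambda)/T$. The \emph{size} of the triple is
$r+\nu$.
\end{Def-Not}

The first lemma expresses the freedom to reorder the eigenvectors.

\begin{lem}\label{borel}
For every Borel subgroup $B\supset T$ of $L$ we have
$M(L,Z,\lambda)=Z\red_\lambda B$.
\end{lem}
\begin{proof}
Let $U_B$ be the unipotent radical of $B$. The level set of $B$ is
$\mu^{-1}(\lambda+\mathfrak u_B)$. By (3), the map $u\mapsto u\lambda u^{-1}$ is
an isomorphism $U_B\to\lambda+\mathfrak u_B$. So this level set is
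$B\times_T\mu^{-1}(\lambda)$. Both reduced forms are induced by the restriction
of $\omega$ to $\mu^{-1}(\lambda)$.
\end{proof}

\begin{lem}\label{slice}
Let $Y=B\times_KS$, where $K\subset B$ is a closed subgroup and $S$ is a smooth
$K$-variety. Let $Z_1$ be a Hamiltonian $B$-variety and $\chi$ a character of
$\mathfrak b$. Then there is a symplectic isomorphism
$$(T^*Y\times Z_1)\red_\chi B\cong(T^*S\times Z_1)\red_\chi K .$$
\end{lem}
\begin{proof}
We have $T^*Y\times Z_1=B\times_K(T^*Y|_S\times Z_1)$. At $y\in S$ the tangent
space to $Y$ is $(\mathfrak b\oplus T_yS)/\mathfrak k$. So a covector is a pair
$(\beta,\eta)\in\mathfrak b^*\times T_y^*S$ with $\beta|_{\mathfrak k}=\mu_K(\eta)$,
and $\beta$ is its $B$-moment. The level equation $\beta+\mu_1(z_1)=\chi$
determines $\beta$. What remains is the level equation of $K$ on
$T^*S\times Z_1$. Finally, on $T^*Y|_S$ the Liouville form is the pullback of
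that of $T^*S$.
\end{proof}

Our space is of this kind. For $k_0\ge2$ the next statement is a form of the
decompositions of Boalch \cite{Boalch} and Hiroe--Yamakawa \cite{HY}.

\begin{prop}\label{start}
There is a triple with $M\cong M(L,Z,\lambda)$ as symplectic spaces.
\end{prop}
\begin{proof}
Put $k=k_0$, $\lambda=-\Res\Lambda$ and $Z_1=\cO_1\times\dots\times\cO_N$. If
$k=1$, we make $A^{(0)}$ equal to $\Lambda$ and get the triple
$(\GL(m),Z_1,\lambda)$.

Let $k\ge2$, and let $\mathfrak n^\pm$ be the strictly upper and lower triangular
matrices. Make the leading coefficient of $A^{(0)}$ equal to that of $\Lambda$.
The remaining gauge group is $T$. By the Gauss decomposition of matrices
congruent to $1$ modulo $z$, we have $A^{(0)}=uw\Lambda(uw)^{-1}$ for unique
$$
u\in1+X,\quad X=z\mathfrak n^-\oplus\dots\oplus z^{k-2}\mathfrak n^-,\qquad
w\in1+z\mathfrak n^+[z]+z^{k-1}\mathfrak n^- .
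$$
The leading coefficient of $\Lambda$ has distinct eigenvalues. Solving degree by
degree, we see that $w\mapsto w\Lambda w^{-1}$ is an isomorphism onto the space
of all $\Lambda+v+z^{-1}v_1$, where
$v\in z^{-2}\mathfrak n^+\oplus\dots\oplus z^{1-k}\mathfrak n^+$ and $v_1$ has
zero diagonal.

The forms $u^{-1}\delta u$ and $w^{-1}\delta w$ have zero diagonal and vanish at
$z=0$. Hence $\theta=\langle v,u^{-1}\delta u\rangle$. So $(u,v)$ is a point of
$T^*X$, and $\theta$ is the Liouville form. Its $T$-moment is the diagonal part of
$\Res(uvu^{-1})$. Also
$$\Res A^{(0)}=v_1+\Res\bigl(u(\Lambda+v)u^{-1}\bigr).$$
Thus the off-diagonal part of the equation $\sum\Res A^{(n)}=0$ determines $v_1$.
Its diagonal part is the level equation of the triple
$(T,Z_1\times T^*X,\lambda)$.
\end{proof}

\section{Gauss decomposition and the removal of a flag factor}
By a \emph{step} we mean a symplectic open embedding
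$M(L',Z',\lambda')\to M(L,Z,\lambda)$, where the new triple has size less by one.

\begin{prop}\label{flag}
If $r>0$, then $M(L,Z,\lambda)$ is covered by the images of finitely many steps.
\end{prop}
\begin{proof}
Write $Z=\cO\times Z_1$. Take a point of $\mu^{-1}(\lambda)$, and let $F$ be its
flag in $\cO$. Choose a coordinate complement to $F_{s-1}$ modulo $z$, extend it
to a coordinate complement to $F_{s-2}$, and so on. We get a decomposition
$\CC^m=W_1\oplus\dots\oplus W_s$ into coordinate subspaces such that
\begin{equation}\label{cell}
\CC^m=(F_j\bmod z)\oplus W_{j+1}\oplus\dots\oplus W_s\qquad\text{for all }j.
\end{equation}
There are finitely many possible decompositions.

Put $\mathfrak u=\bigoplus_{i<j}\Hom(W_i,W_j)$, $U=1+\mathfrak u$ and
$F^0_j=W_1\oplus\dots\oplus W_j$. The flags satisfying (\ref{cell}) form an open
set $Y$. Each of them is $uF^0$ for a unique $u\in U(\CC_k)$. Let $\Lambda_W$ act
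on $W_j$ by $\Lambda_j$. The points of $\cO$ over $Y$ are
$u\cdot(F^0,\Lambda_W+v)$, where $v$ is a polar part with coefficients in
$\bigoplus_{i>j}\Hom(W_i,W_j)$. Here $\theta=\langle v,u^{-1}\delta u\rangle$, so
$\cO|_Y=T^*Y$.

Put $L'=\prod_{a,j}\GL(V_a\cap W_j)$. Choose a Borel subgroup $B'\supset T$ of
$L'$. Then $B=B'\ltimes(U\cap L)$ is a Borel subgroup of $L$, and it preserves
$Y$. The group $U\cap L$ acts on $u$ by left multiplication, and $B'$ acts by
conjugation. The identification $\cO|_Y=T^*Y$ is $B$-equivariant. For
$\xi\in\mathfrak b$ with component $\xi'\in\mathfrak b'$, the cotangent moment is
$$\langle v,u^{-1}\xi u-\xi'\rangle=\langle v,u^{-1}\xi u\rangle
=\langle A,\xi\rangle-\tr(\xi\Res\Lambda_W).$$
So the level $\lambda$ becomes $\lambda'=\lambda-\Res\Lambda_W$. Since
$\Res\Lambda_W$ is scalar on each $V_a\cap W_j$, the matrix $\lambda'$ has
distinct eigenvalues there.

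Let $\mathfrak l^\perp=\bigoplus_{a\ne b}\Hom(V_a,V_b)$, and put
$$S=\{u\in U(\CC_k):\ u(0)-1\in\mathfrak l^\perp\}.$$
The space $\mathfrak u\cap\mathfrak l^\perp$ is stable under left multiplication
by $U\cap L$. Therefore each $u\in U(\CC_k)$ is uniquely $u'u''$ with
$u'\in U\cap L$ and $u''\in S$; the factor $u'$ is the $\mathfrak l$-component of
$u(0)$. Hence $Y=B\times_{B'}S$. The map $u\mapsto u-1$ identifies $S$ with a
direct sum of $L'$-modules $\Hom(V_a\cap W_i,V_b\cap W_j)$.

Put $Z'=T^*S\times Z_1$. Then $(L',Z',\lambda')$ is a triple with $r-1$ flag
factors. By Lemma~\ref{borel} for $L'$, Lemma~\ref{slice}, and Lemma~\ref{borel}
for $L$,
$$M(L',Z',\lambda')=Z'\red_{\lambda'}B'=(\cO|_Y\times Z_1)\red_\lambda B
\subset M(L,Z,\lambda).$$
This open subset contains the chosen point.
\end{proof}

\section{The corner entry and the charts of $M$}
\begin{prop}\label{corner}
If $r=0$ and $\nu\ge2$, then $M(L,Z,\lambda)$ is covered by the images of
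finitely many steps.
\end{prop}
\begin{proof}
A point of $Z=T^*X$ is a collection of pairs
$(\varphi,\psi)\in\Hom(V_a,V_b)\times\Hom(V_b,V_a)$. We regard $\varphi$ and $\psi$
as $\nu\times\nu$ matrices. Take a point of $\mu^{-1}(\lambda)$ with stabilizer
$\CC^*$. It is not fixed by $T$, so one of these matrices has a non-zero
off-diagonal entry. The map $(\varphi,\psi)\mapsto(\psi,-\varphi)$ preserves the
symplectic form and the moment map $[\varphi,\psi]$. So we may assume that the
entry belongs to some $\varphi$. Renumber the basis so that it is the corner
entry $\varphi_{\nu1}$. Then $e_1\in V_a$ and $e_\nu\in V_b$. There are finitely
many choices here.

Write $Z=T^*\Hom(V_a,V_b)\times Z_1$. Let $B$ be the group of upper triangular
matrices in $L$. It preserves the open set
$Y=\{\varphi\in\Hom(V_a,V_b):\varphi_{\nu1}\ne0\}$. Put
$$S=\{\varphi\in Y:\ \varphi e_1=e_\nu,\ \ \varphi_{\nu j}=0\ \text{for}\ 1<j<\nu\}.$$
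For every $c$, let $V'_c$ be spanned by the basis vectors of $V_c$ other than
$e_1$ and $e_\nu$. Put $L'=\CC^*\times\prod\GL(V'_c)\subset L$, where $\CC^*$ acts
by the same scalar on $e_1$ and $e_\nu$. Let $B'=B\cap L'$.

We claim that $Y=B\times_{B'}S$. Every element of $B$ is uniquely
$u_1u_2\sigma b'$, where $b'\in B'$ and
$$u_1=1+y\,e_\nu^*,\qquad u_2=1+e_1\eta,\qquad
\sigma=\diag(1,\dots,1,\kappa).$$
Here $y\in V_b\cap\langle e_1,\dots,e_{\nu-1}\rangle$,
$\eta\in V_a^*\cap\langle e_2^*,\dots,e_{\nu-1}^*\rangle$ and $\kappa\in\CC^*$.
Let $\varphi\in Y$. Write its first column as $\varphi e_1=\kappa(e_\nu+y)$; this
defines $\kappa$ and $y$. The matrix $u_1^{-1}\varphi u_1$ has first column
$\kappa e_\nu$. Write its last row as $\kappa(e_1^*-\eta)+\rho\,e_\nu^*$; this
defines $\eta$. Then $(u_1u_2\sigma)^{-1}\varphi\,(u_1u_2\sigma)\in S$. No other
$\kappa,y,\eta$ have this property, and they are regular functions on $Y$. The
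claim follows.

The variety $S$ is the translate of an $L'$-module by the $L'$-fixed matrix
$e_\nu e_1^*$. This module and the remaining summands of $X$ are direct sums of
spaces of linear maps between the summands of $\CC\oplus\bigoplus V'_c$, a space of
dimension $\nu-1$. The restriction $\lambda'$ of $\lambda$ to $\mathfrak l'$ has
the entry $\lambda_1+\lambda_\nu$ on $\CC$ and the old entries on each $V'_c$. So
$(L',T^*S\times Z_1,\lambda')$ is a triple. As in Proposition~\ref{flag}, its
reduction is the open subset $(T^*Y\times Z_1)\red_\lambda B$, which contains the
chosen point.
\end{proof}

\begin{thm}\label{atlasM}
Every space $M(L,Z,\lambda)$, and in particular $M$, is covered by finitely many
charts. Each chart of $M$ lifts to a map $\CC^{2d}\to\cO_0\times\dots\times\cO_N$
for which the matrices $A^{(n)}(q,p)$ are polynomial.
\end{thm}
\begin{proof}
Use induction on the size, by Propositions \ref{flag} and \ref{corner}. In size
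one we have $r=0$ and $L=\CC^*$, which acts trivially. The reduction is then empty
or equal to $T^*X$, which is a chart. Proposition~\ref{start} gives the claim for
$M$.

The identifications in Lemmas \ref{borel}, \ref{slice} and
Proposition~\ref{start} come from regular maps between level sets. Their
composition is the required lift.
\end{proof}

\begin{note}\label{param}
A chart is determined by the sequence of choices made in Propositions \ref{flag}
and \ref{corner}. The positions $t_n$ do not enter the construction. The only
denominators in $A^{(n)}(q,p)$ are the differences of eigenvalues in
Lemma~\ref{borel}, and these depend on the exponents alone. So for fixed
exponents each chart exists for all values of the other coefficients of the
local data, and depends regularly on them.
\end{note}

\section{Subsets $\cM^l$ of $\cM$ and their gluing}\label{glue}
Let $z=x-t_0$. Under Restriction~\ref{restr}, every object of $\cM$ has a formal
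frame $\Phi\in\GL(m,\CC[[z]])$ at $t_0$ in which the connection is
$d-\Lambda\,dz$. It is unique up to a constant diagonal factor, and in families
its coefficients can be chosen locally as regular functions; see
\cite[\S2]{JMU}.

For $l\in\ZZ^m$ with $\sum l_i=0$, let $E_l$ be the bundle that equals $E$ away
from $t_0$ and has the frame $\Phi z^{-l}$ at $t_0$. Here $l$ is regarded as a
diagonal matrix. This is a \emph{Schlesinger transformation} \cite{JM}. It
replaces $\Lambda$ by $\Lambda+l/z$. It preserves Restriction~\ref{restr}, the data
at the other poles, and the automorphism group.

\begin{Def-Not}
Let $\cM^l\subset\cM$ be the set of objects for which $E_l$ is trivial. We
identify it with $M(\Lambda+l/z)$.
\end{Def-Not}

The next lemma is the classical argument of Birkhoff and Plemelj.

\begin{lem}\label{cover}
The sets $\cM^l$ cover $\cM$. Finitely many of them contain all irreducible
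connections.
\end{lem}
\begin{proof}
Let $a_1\ge\dots\ge a_m$ be the splitting type of $E$. Use $\Phi$ to embed
$Q=H^0(\PP^1\setminus t_0,E)$ in $\CC((z))^m$. Order the monomials $z^je_i$ first
by $j$ and then by $i$. The leading monomial of a series is the least one that
occurs in it.

The set of leading monomials of $Q$ is stable under multiplication by $z^{-1}$.
The number of its elements with exponent $j$ is
$$h^0(E(-jt_0))-h^0(E(-(j+1)t_0))=\#\{i:a_i\ge j\}.$$
So this set is $\{z^je_i:j\le c_i\}$, where $c$ is a permutation of $a$. It follows
that
$$\CC((z))^m=Q\oplus\bigoplus_i z^{c_i+1}\CC[[z]]e_i .$$
Indeed, the summands have no common leading monomial. Also, the monomials $z^je_i$
with $j\le c_i$ can be removed from any series, in increasing order, by finitely
many subtractions of elements of $Q$. For $l=-c$ the decomposition says that
$H^0$ and $H^1$ of $E_l(-t_0)$ vanish. Hence $E_l$ is trivial.

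If $a_i-a_{i+1}>\sum k_n-2$, the sum of the first $i$ line bundles is invariant,
because its second fundamental form vanishes for degree reasons. So irreducible
connections have finitely many splitting types.
\end{proof}

Triviality of a bundle is an open condition, and $E\mapsto E_l$ is algebraic in
families. So the $\cM^l$ are glued along open subsets into a smooth scheme $\cM$.
This is the usual structure of the moduli space.

\begin{lem}\label{sympl}
The symplectic forms of the $\cM^l$ agree on the overlaps.
\end{lem}
\begin{proof}
It suffices to compare $\cM^0$ with $\cM^l$. Locally on the overlap, trivialize $E$
and $E_l$. The two systems are related by $\tilde A=R(A+\gamma)R^{-1}$, where
$\gamma=R^{-1}\partial_xR$, and $R(x)$ is rational, regular and invertible on
$\PP^1\setminus t_0$. Take formal frames $g_n$ adapted to the flags, and $g_0=\Phi$.
For the second system take $\tilde g_n=Rg_n$ for $n\ge1$, and
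$\tilde g_0=R\Phi z^{-l}$. The symplectic form is $\delta\theta$, where
$\theta=\sum_n\Res_{t_n}\tr(A\,\delta g_ng_n^{-1})$. For all $n$,
$$\delta\tilde g_n\tilde g_n^{-1}=\delta R\,R^{-1}+R\,\delta g_ng_n^{-1}R^{-1}.$$
The first summand contributes nothing to $\tilde\theta$, by the residue theorem.
Since $\gamma$ is regular at $t_n$ for $n\ge1$, we get
$$\tilde\theta=\theta+\zeta,\qquad \zeta=\Res_{t_0}\tr(\gamma a),\qquad
a=\delta\Phi\,\Phi^{-1}.$$

It remains to show that $\zeta$ is closed. Put $b=R^{-1}\delta R$ and
$D=\partial_x+[\gamma,\cdot\,]$. Then $\delta\gamma=Db$ and $\delta a=a\wedge a$.
Denoting the values on two tangent vectors by the indices $1,2$, we have
$$\delta\zeta_{12}=\Res_{t_0}\tr\bigl((Db_1)a_2-(Db_2)a_1+\gamma[a_1,a_2]\bigr).$$
The matrices $\tilde a_i=R(a_i+b_i)R^{-1}$ are regular at $t_0$. Therefore
$$0=\Res_{t_0}\tr\bigl((\partial_x\tilde a_1)\tilde a_2\bigr)
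=\Res_{t_0}\tr\bigl((Da_1+Db_1)(a_2+b_2)\bigr).$$
Expand the right side. The term $(Db_1)b_2$ gives zero by the residue theorem.
The term $(Da_1)a_2$ gives $\Res\tr\gamma[a_1,a_2]$, since the $a_i$ are regular.
The term $(Da_1)b_2$ gives $-\Res\tr(Db_2)a_1$ by integration by parts. So the
right side equals $\delta\zeta_{12}$.
\end{proof}

We arrive at the main theorem.

\begin{thm}\label{main}
Under Restriction~\ref{restr}, every point of $\cM$ has an open neighbourhood
isomorphic to $\bigl(\CC^{2d},\sum\delta p_i\wedge\delta q_i\bigr)$. The
transition maps between these charts are birational and symplectic. Finitely
many charts contain all irreducible connections.
\end{thm}
\begin{proof}
Apply Theorem~\ref{atlasM} to each $\cM^l=M(\Lambda+l/z)$, and use Lemmas
\ref{cover} and \ref{sympl}.
\end{proof}

\begin{note}
Suppose that all poles are simple, or that all are generic. If, for each
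$0<m'<m$, no sum of $m'$ exponents from every pole is an integer, then all
connections are irreducible. In this case $\cM$ is the moduli space of
\cite{IIS,Inaba,IS1,IS2}, and it is a finite union of charts. For special
exponents $\cM$ may be non-separated. It then contains the spaces of stable
objects for all weights as open subsets.
\end{note}

\section{Hamiltonians in the charts}
We consider the two classical situations.
\begin{itemize}
\item[(S)] All poles are simple, and Restriction~\ref{restr} holds at $t_0$. The
times are the $t_n$.
\item[(JMU)] All flags are complete, and the condition of
Restriction~\ref{restr} holds at every pole. The times are the $t_n$ and the
coefficients of the local data other than the exponents.
\end{itemize}
Fix the exponents. Let $\TT$ be the affine variety of admissible times, and
$\cM_\TT\to\TT$ the family of the spaces $\cM$. By Note~\ref{param} and
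Theorem~\ref{main}, $\cM_\TT$ is covered by charts $\CC^{2d}\times\TT$.

\begin{thm}\label{ham}
In both situations, in every chart and for every time $\tau$, the isomonodromy
equations are
$$\frac{\partial q_i}{\partial\tau}=\frac{\partial H_\tau}{\partial p_i},\qquad
\frac{\partial p_i}{\partial\tau}=-\frac{\partial H_\tau}{\partial q_i},\qquad
H_\tau\in\CC[\TT][q,p].$$
In situation {\rm(S)}, let $A_n(q,p)$ be the polynomial residues of the chart.
Then one can take
\begin{equation}\label{H}
H_{t_n}=\sum_{j\ne n}\frac{\tr\bigl(A_n(q,p)A_j(q,p)\bigr)}{t_n-t_j},
\end{equation}
and the form $\Omega=\sum dp_i\wedge dq_i-\sum dH_{t_n}\wedge dt_n$ is the same in
all charts.
\end{thm}
\begin{proof}
Consider (S). A family is isomonodromic if its connection extends to a flat
connection in $(x,t)$, with logarithmic poles along $x=t_n$, for which the flags
are parallel. This property is preserved by $E\mapsto E_l$. Indeed, use the
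coordinates $(z,t)$ and the frame $\Phi$. A $dt$-component $C$ of the extension
is a power series in $z$ with $\partial_zC=[\Lambda,C]$. By
Restriction~\ref{restr} it is diagonal and independent of $z$. So it is unchanged
in the frame $\Phi z^{-l}$.

On the trivial bundle the extension is $d-\sum A_n\,d\log(x-t_n)$, up to a gauge
transformation depending on $t$. Its flatness gives the Schlesinger equations.
These, together with the motion of the flags, are the Hamiltonian equations of
(\ref{H}) on $\prod\cO_n$. The functions (\ref{H}) are invariant, so they descend
to $\cM^l$. In a chart they are polynomial by Theorem~\ref{atlasM}, and the chart
does not depend on $t$.

The functions (\ref{H}) Poisson commute and satisfy
$\partial_{t_j}H_{t_n}=\partial_{t_n}H_{t_j}$. So the isomonodromic directions lie
in the kernel of $\Omega$. This fact and the restriction to the fibres determine
$\Omega$. By Lemma~\ref{sympl} it is independent of the chart.

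In situation (JMU) we use three known facts. The isomonodromy equations define an
algebraic connection on the family of the spaces $M$ over $\TT$ \cite{JMU}. This
connection commutes with Schlesinger transformations \cite[\S2]{JM}. It preserves
the symplectic form \cite[\S7]{Boalch}; the statement there is for framed spaces,
of which $M$ is a torus reduction.

So in a chart the horizontal lift of $\partial_\tau$ is $\partial_\tau+\Xi_\tau$,
where $\Xi_\tau$ is a vector field on $\CC^{2d}$ with coefficients in
$\CC[\TT][q,p]$. The form $\omega=\sum\delta p_i\wedge\delta q_i$ does not depend
on $\tau$, so $\iota_{\Xi_\tau}\omega$ is closed. A closed polynomial form on
affine space has a polynomial primitive, and we call it $-H_\tau$.
\end{proof}

\begin{note}
For generic exponents, solutions continue holomorphically in $\cM_\TT$ along every
path in $\TT$. This is the geometric Painlev\'e property \cite{Inaba,IS1,IS2}. So
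every movable pole of every solution is a regular point of one of finitely many
polynomial Hamiltonian systems.
\end{note}

\section{Fuchs equations without a generic pole}
Now let all poles be simple, and drop Restriction~\ref{restr}. Let
$\cO_0,\dots,\cO_N$ be arbitrary flag factors, with multiplicities $m_{nj}$ and
exponents $\lambda_{nj}$. Fix integer weights $w_{n1}>w_{n2}>\cdots$ with
$\sum w_{nj}m_{nj}=0$. A tuple of flags is \emph{stable} if
$$\sum_{n,j}w_{nj}\dim\frac{W\cap F_{nj}}{W\cap F_{n,j-1}}<0$$
for all subspaces $0\ne W\ne\CC^m$. Stable tuples have scalar stabilizers. Their
quotient $\cN$ by $\GL(m)$ is a smooth irreducible variety, which we assume to be
non-empty. Let $M^w(\lambda)\subset M$ be the open set of points with stable
flags, and $\pi:M^w(\lambda)\to\cN$ the projection.

\begin{thm}\label{local}
Any two points of $M^w(\lambda)$ have open neighbourhoods that are symplectically
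isomorphic, by a map taking one point to the other. If $\gcd(m_{nj})=1$, every
point has an open neighbourhood symplectically isomorphic to an open subset of
the standard $\CC^{2d}$.
\end{thm}
\begin{proof}
Let $y\in\cN$. Write $\lambda=\sum c_i\chi_i$, where the $\chi_i$ are integer
vectors with $\sum_{n,j}\chi_{i,nj}m_{nj}=0$. Each $\chi_i$ defines a line bundle
on the product of the flag varieties. The scalars act trivially on it, so it
descends to $\cN$. A trivialization near $y$ is an invertible $\GL(m)$-invariant
function $f_i$ of the frames $g_n$, of weight $\chi_i$ under the stabilizers of
the flags. The form $\theta-\sum c_i\,\delta\log f_i$ vanishes along these
stabilizers. It identifies $M^w(\lambda)$ symplectically with $T^*\cN$ over a
neighbourhood of $y$.

Translations by differentials of functions regular near $y$ are symplectic, and
are transitive on $T_y^*\cN$. So the symplectic Zariski germ of $M^w(\lambda)$ at
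a point of $\pi^{-1}(y)$ depends neither on that point nor on $\lambda$. Denote it
by $\mathcal G(y)$.

We may therefore take $\lambda=w$. By the Kempf--Ness theorem (see
\cite{Klyachko}), $\pi^{-1}(y)$ contains a point $P$ whose residues $A_n$ are all
Hermitian. The eigenvalues $w_{nj}$ are distinct, so $\cO_n$ is a conjugacy class.
Hence it is also the flag factor for the reverse order of the eigenvalues. At $P$
the reverse flags are the orthogonal complements of the original ones. Replacing
$W$ by $W^\perp$ shows that they are stable for the weights $-w$.

So near $P$ there is a second projection $\pi^-$ of the same kind. Let $\Gamma$ be
its fibre through $P$. It has dimension $d=\dim\cN$. By the preceding argument,
all its points have isomorphic germs.

We claim that $\pi|_\Gamma$ is \'etale at $P$. A tangent vector to $\Gamma$ is a
tuple $u=(u_n)$ with $\sum u_n=0$, where $u_n$ is strictly block lower triangular
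for the eigenspaces of $A_n$. The tuple $u^*$ of adjoint matrices is tangent to
the fibre of $\pi$, which is Lagrangian. If $d\pi(u)=0$, then $u$ is tangent to the
same fibre, so $\omega(u,u^*)=0$. But
$$\omega(u,u^*)=\pm\sum_n\sum_{i>j}\frac{\|(u_n)_{ij}\|^2}{w_{nj}-w_{ni}},$$
and all the denominators are positive. Hence $u=0$, which proves the claim.

It follows that $\mathcal G(y)\cong\mathcal G(y')$ for all $y'$ in a dense open
subset of $\cN$. Two such subsets meet, and the first statement follows.

The variety $\cN$ is a moduli space of representations of a star-shaped quiver,
whose dimension vector is a Schur root. If $\gcd(m_{nj})=1$, this root is
indivisible, and $\cN$ is rational by Schofield's theorem \cite{Schofield}. Take
$y'$ in an open set isomorphic to an open subset of $\CC^d$. Then
$\mathcal G(y')$ is a germ of $T^*\CC^d$.
\end{proof}

We do not know whether Theorem~\ref{main} holds for all spectral types with
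$\gcd(m_{nj})=1$. When the greatest common divisor is $h>1$, the variety $\cN$ is
birational to a space of tuples of $h\times h$ matrices up to conjugation
\cite{Schofield}. The rationality of such spaces is an open problem in general.

\end{document}
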